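\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Sq}{\mathrm{Sq}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\pr}{\mathrm{pr}}

\title{Homotopy commutativity in finite complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{55P35, 55Q15, 55S20}

\keywords{homotopy commutativity, Hermitian symmetric space, torus theorem, Whitehead product, Dwyer--Wilkerson space}

\begin{document}

\begin{abstract}
Kishimoto, Takeda and Tong showed that $\C P^3$ is the only irreducible Hermitian symmetric space with homotopy commutative loop space. We extend this to all simply-connected finite complexes with second Betti number one and non-zero Euler characteristic, provided that their homology has no 2-torsion and their mod 2 Eilenberg--Moore spectral sequence collapses. The proof rests on a torus theorem which holds for any second Betti number. We also construct a 42-dimensional complex with only even cells whose loop space is homotopy commutative but differs, even rationally, from that of any power of $\C P^3$.
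\end{abstract}

\maketitle


\section{Introduction}\label{introduction}

By Hubbuck's torus theorem \cite{H}, tori are the only connected finite H-spaces with a homotopy commutative multiplication, up to homotopy. For loop spaces of simply-connected finite complexes, homotopy commutativity has been decided one family at a time.

Ganea \cite{G} found that $\C P^3$ is the only complex projective space with homotopy commutative loop space. Kishimoto, Takeda and Tong \cite{KTT} showed that it remains the only example among irreducible Hermitian symmetric spaces, and Kishimoto, Minowa, Miyauchi and Tong \cite{KMMT} went on to the non-Hermitian ones. Both papers work through Cartan's list. Hasui, Kishimoto, Tong and Tsutaya \cite{HKTT} determined the quasitoric examples, all of which have the loop space of a power of $\C P^3$. Complexes with few cells were studied earlier by Iwase, Kono and Mimura \cite{IKM}. In this paper, we single out $\C P^3$ without any group action, classification or bound on the number of cells.

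We call a simply-connected space $X$ \emph{weakly formal} if the Eilenberg--Moore spectral sequence
\begin{equation}\label{EMSS}
  E_2=\Tor^{H^*(X;\F_2)}(\F_2,\F_2)\quad\Longrightarrow\quad H^*(\Omega X;\F_2)
\end{equation}
collapses at $E_2$. This holds, for instance, if the cochain algebra $C^*(X;\F_2)$ is formal. We say that $X$ \emph{has no 2-torsion} if $H_*(X;\Z)$ has none. Our main result is the following.

\begin{theorem}\label{main}
Let $X$ be a weakly formal simply-connected finite complex with no 2-torsion such that $b_2(X)\le 1$ and $\chi(X)\ne 0$. Then $\Omega X$ is homotopy commutative if and only if $X$ is contractible or homotopy equivalent to $\C P^3$.
\end{theorem}

Every irreducible Hermitian symmetric space of compact type satisfies these hypotheses (Proposition \ref{Hermitian}), so Theorem \ref{main} contains the main theorem of \cite{KTT}. We deduce it from an analogue of the torus theorem, in which $b_2$ and $\chi$ are arbitrary and only the prime 2 is involved.

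\begin{theorem}\label{torus}
Let $X$ be a weakly formal simply-connected finite complex with no 2-torsion. If $\Omega X_{(2)}$ is homotopy commutative, then
\[
  H^*(X;\F_2)\cong\F_2[t_1,\ldots,t_r]\otimes\Lambda(y_1,\ldots,y_s)/(f_1,\ldots,f_r),
\]
where $|t_i|=2$ and $|y_i|$ is odd. If moreover $\chi(X)\ne 0$, then $H^*(X;\F_2)$ is generated by $H^2(X;\F_2)$.
\end{theorem}

These theorems and the results quoted above suggest a statement with no technical hypothesis: if a finite complex with $\chi\ne0$ has homotopy commutative loop space, then this loop space should be that of a power of $\C P^3$. We show that this is false, and that weak formality cannot be removed from Theorem \ref{torus}.

\begin{theorem}\label{exotic}
There is a simply-connected finite complex $X$ of dimension $42$, with cells only in even dimensions, such that
\begin{enumerate}
  \item $\Omega X$ is homotopy commutative;
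  \item $b_2(X)=3$, $\chi(X)=336$, and $\pi_i(X)\otimes\Q\ne0$ exactly for $i=2,7,11,27$;
  \item $H^*(X;\F_2)$ has an indecomposable element of degree $14$.
\end{enumerate}
\end{theorem}

We do not know whether weak formality or the absence of 2-torsion can be removed from Theorem \ref{main}, and we do not classify the weakly formal examples with $b_2\ge2$.

Theorem \ref{torus} is proved by examining a generator of the highest even degree. The tools are commutative algebra (Section \ref{loop}), the Milnor operations (Section \ref{Milnor}) and a secondary operation (Section \ref{secondary}). The use of the Kudo--Araki operation for homotopy commutative H-spaces goes back to Browder \cite{B}, and the secondary operation is of the kind used for H-spaces by Zabrodsky \cite{Z} and Lin \cite{L}. The complex in Theorem \ref{exotic} is obtained by deforming the flag variety of the Dwyer--Wilkerson 2-compact group \cite{DW} until it can be glued to a flag bundle at the odd primes (Section \ref{mixing}).

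Homology and cohomology have coefficients in $\F_2$ unless stated otherwise. We write $QA$ for the indecomposables of an augmented algebra $A$, and $\sigma$ for the cohomology suspension. Steenrod operations act on homology by transposition.


\section{Loop space homology}\label{loop}

In this section, we check that Hermitian symmetric spaces are weakly formal, and we describe the primitive elements of the loop space homology in the situation of Theorem \ref{torus}. Recall that \eqref{EMSS} is a spectral sequence of Hopf algebras \cite{Sm}.

By a \emph{complete intersection} we mean a finite dimensional graded algebra $A=\F_2[x_1,\ldots,x_k]/(f_1,\ldots,f_k)$ with all $f_j$ decomposable. By Tate \cite{T},
\begin{equation}\label{Tate}
  \Tor^A(\F_2,\F_2)=\Lambda(\sigma x_1,\ldots,\sigma x_k)\otimes\Gamma(\tau_1,\ldots,\tau_k).
\end{equation}
Here $\sigma x_i$ has homological degree 1 and total degree $|x_i|-1$, while $\tau_j$ has homological degree 2 and total degree $|f_j|-2$. As an algebra, \eqref{Tate} is minimally generated by the $\sigma x_i$ and the divided powers $\gamma_{2^l}(\tau_j)$. By Sj\"odin \cite{Sj}, the dual Hopf algebra $\Ext_A(\F_2,\F_2)$ is generated in homological degrees 1 and 2, and a basis $\chi_1,\ldots,\chi_k$ of its primitives of homological degree 2 generates a polynomial subalgebra. See also \cite[Section 10.2]{Av}.

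\begin{lemma}\label{collapse}
Let $X$ be simply-connected, and suppose that $H^*(X)$ is a complete intersection such that $|x_i|$ is even and $|x_i|<2|f_j|-2$ for all $i,j$. Then $X$ is weakly formal.
\end{lemma}

\begin{proof}
Let $d$ be the first non-zero differential, and let $e$ be a bihomogeneous element of least total degree with $de\ne0$. Then $e$ is indecomposable and $de$ is primitive. Since $e$ has homological degree at least 3, its total degree is $2^l(|f_j|-2)$ for some $j$ and $l\ge1$. So $de$ has odd total degree. The primitives of \eqref{Tate} lie in homological degrees 1 and 2, and those of odd total degree are linear combinations of the $\sigma x_i$. Thus $|x_i|-1\ge 2|f_j|-3$ for some $i$, a contradiction.
\end{proof}

\begin{proposition}\label{Hermitian}
Every irreducible Hermitian symmetric space of compact type satisfies the hypotheses of Theorem \ref{main}.
\end{proposition}

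\begin{proof}
Such a space has only even cells, exactly one of which has dimension 2. So only weak formality is in question. By the known presentations \cite{I,MT,TW,W}, the following spaces have complete intersections as cohomology, with the indicated degrees.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|ll}
  \hline
  &generators&relations\\\hline
  $U(m+n)/U(m)\times U(n)$, $m\le n$&$\le 2m$&$\ge 2n+2$\\
  $SO(2m+1)/SO(2)\times SO(2m-1)$, $m\ge2$&$2,2m$&$2m,4m$\\
  $SO(2m+2)/SO(2)\times SO(2m)$, $m\ge2$&$2,2m$&$2m+2,4m$\\
  $SO(2n)/U(n)$&$\le 2n-2$&$\ge 2n$\\
  $E_6/Spin(10)\cdot T^1$&$2,8$&$18,24$\\
  $E_7/E_6\cdot T^1$&$2,10,18$&$20,28,36$\\\hline
\end{tabular}
\end{center}
Lemma \ref{collapse} applies to all of them. The remaining space is $Sp(n)/U(n)$, whose cohomology is $\Lambda(c_1,\ldots,c_n)$ with $|c_i|=2i$. For $n=\infty$, the Poincar\'e series of $E_2$ is
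\[
  \prod_{i\ge1}(1-t^{2i-1})^{-1}=\prod_{i\ge1}(1+t^i),
\]
which is the Poincar\'e series of $\Omega(Sp/U)\simeq U/O$. So the spectral sequence for $Sp/U$ collapses. It maps onto that for $Sp(n)/U(n)$ at $E_2$, and hence the latter collapses too.
\end{proof}

We turn to the consequences of commutativity. The following is due to F\'elix, Halperin, Lemaire and Thomas.

\begin{lemma}\label{elliptic}
Let $X$ be a simply-connected finite complex and let $p$ be a prime. If $H_*(\Omega X;\F_p)$ is graded commutative, then it has polynomial growth, and $H^*(X;\F_p)$ satisfies Poincar\'e duality.
\end{lemma}

\begin{proof}
The Hopf algebra $H_*(\Omega X;\F_p)$ has finite depth by \cite{FHLT}. A nilpotent cocommutative Hopf algebra of finite depth is elliptic, and so has polynomial growth \cite{FHT1}. A finite complex with elliptic loop space homology satisfies Poincar\'e duality over the same field \cite{FHT2}.
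\end{proof}

\begin{proposition}\label{primitives}
Let $X$ be a weakly formal simply-connected finite complex with no 2-torsion such that $H_*(\Omega X)$ is commutative. Put $A=H^*(X)$.
\begin{enumerate}
  \item $A$ is a complete intersection of the form
  \[
    \F_2[x_1,\ldots,x_r,y_1,\ldots,y_s]/(y_1^2,\ldots,y_s^2,f_1,\ldots,f_r),
  \]
  where $|x_i|$ and $|f_i|$ are even and $|y_i|$ is odd.
  \item For each $m$, the pairing $\langle\sigma x,a\rangle$ between $QA^{2m}$ and the primitives of $H_{2m-1}(\Omega X)$ is perfect.
  \item If $b\in H_*(\Omega X)$ is a non-zero primitive of even degree, then $b^2\ne0$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The group $\Tor^A_i(\F_2,\F_2)$ lies in total degrees at most $i\dim X$. So by weak formality and Lemma \ref{elliptic}, its dimension is bounded by a polynomial in $i$. By Gulliksen's theorem \cite{Gu}, a local ring with this property is a complete intersection. Let $x_1,\ldots,x_r$ and $y_1,\ldots,y_s$ be minimal generators of even and odd degrees. Since $\Sq^1=0$ on $A$, every $y\in A$ of odd degree satisfies $y^2=\Sq^1\Sq^{|y|-1}y=0$. The relations $y_i^2$ are linearly independent modulo triple products, so they extend to a minimal set of relations by some $f_1,\ldots,f_r$. Setting all $y_i=0$, we get a finite dimensional quotient of $\F_2[x_1,\ldots,x_r]$ by $r$ relations. None of these can be zero, so each $|f_j|$ is even.

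(2) By weak formality, $\sigma\colon QA\to H^*(\Omega X)$ is injective. Its image consists of primitives, and a non-zero primitive of odd degree is indecomposable \cite[Proposition 4.21]{MM}. On the other hand, by (1), the only algebra generators of $E_\infty=E_2$ of odd total degree are $\sigma x_1,\ldots,\sigma x_r$. Thus $\sigma\colon QA^{2m}\to QH^{2m-1}(\Omega X)$ is an isomorphism, and the claim follows by duality.

(3) The Hopf algebra $H_*(\Omega X)$ has a filtration whose associated graded is $\Ext_A(\F_2,\F_2)$. The leading term $\bar b$ of $b$ is primitive, and it suffices to show $\bar b^2\ne0$. The elements $\chi_j^{2^l}$ are linearly independent primitives, and by counting the generators of \eqref{Tate}, they span the primitives of homological degree at least 2. So if $\bar b$ has homological degree at least 2, then it lies in a polynomial subalgebra. Otherwise, $\langle\bar b,[y]\rangle=1$ for some $y\in A$ of odd degree. Since $y^2=0$, the element $[y|y]$ is a cycle in the bar construction, and $\langle\bar b^2,[y|y]\rangle=1$.
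\end{proof}


\section{Milnor operation}\label{Milnor}

The space $\Omega X$ may have 2-torsion even if $X$ has none, as happens for odd dimensional complex quadrics. In this section, we show that homotopy commutativity forces the Bockstein to vanish on the highest odd primitives. Let $Q_j$ denote the Milnor operation of degree $2^{j+1}-1$, so that $Q_0=\Sq^1$. The next lemma is a Nishida relation for the Kudo--Araki operation. A relation of the same kind underlies W\"urgler's theorem on commutative ring spectra of characteristic 2 \cite{Wu}. We give a proof because $Z$ is not assumed to be a double loop space.

\begin{lemma}\label{Nishida}
Let $Z$ be a connected homotopy commutative loop space with $H_*(Z)$ of finite type, and let $a\in H_m(Z)$ be primitive. Then there are a primitive $\xi\in H_{2m+1}(Z)$ and a linear map $\lambda\colon H_*(Z)\to H_{*+m+1}(Z)$ such that
\[
  Q_{j+1}\xi=(Q_ja)^2+\lambda(Q_{j+1}a)\qquad(j\ge0).
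\]
\end{lemma}

\begin{proof}
We may assume that $Z$ is a topological group. Let $D=S^1\times_{\Z/2}(Z\times Z)$, and let $\pi\colon S^1\times Z\times Z\to D$ be the double cover. A null homotopy of the commutator $Z\wedge Z\to Z$ gives a map $\theta\colon D\to Z$ such that
\[
  \theta\pi(1,x,y)=xy,\qquad\theta\pi(z,x,1)=\theta\pi(z,1,x)=x.
\]
Let $\hat a\in H_{2m+1}(D)$ be the usual class $e_1\otimes a\otimes a$, whose transfer is $[S^1]\times a\times a$. Put
\[
  \xi=\theta_*(\hat a),\qquad\lambda(b)=\theta_*\pi_*([S^1]\times a\times b).
\]
Since $a$ is primitive, every term of the reduced diagonal of $\hat a$ has $\pi_*([S^1]\times a\times1)$ or $e_1\otimes1\otimes1$ as a tensor factor. Both are killed by $\theta_*$, so $\xi$ is primitive. It remains to prove
\begin{equation}\label{in D}
  Q_{j+1}\hat a=\pi_*(1\times Q_ja\times Q_ja+[S^1]\times a\times Q_{j+1}a).
\end{equation}
By the Wang sequence, $H^*(D)$ is spanned by the image of the transfer $\tr$ and the extended squares $P(u)$ for $u\in H^*(Z)$. Both sides of \eqref{in D} have transfer $[S^1]\times(a\times Q_{j+1}a+Q_{j+1}a\times a)$. So we only need to pair them with $P(u)$, where $|u|=k>0$. The right side gives $\langle u,Q_ja\rangle$.

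For the left side, let $u$ first be the fundamental class of $K=K(\Z/2,k)$, and work in $S^\infty\times_{\Z/2}(K\times K)$. Let $w$ be the class of the double cover. The class $Q_{j+1}P(u)+\tr(Q_{j+1}u\times u)$ vanishes on $K\times K$, so it equals $\sum_{i\ge1}w^iP(u_i)$ for some $u_i$. On the diagonal $\mathbb{R}P^\infty\times K$, transfers vanish and $P(v)$ restricts to $\sum_iw^{|v|-i}\Sq^iv$. Comparing the coefficients of $w$ there, we get
\[
  u_1^2=Q_{j+1}\Sq^{k-1}u=(Q_ju)^2.
\]
The second equality is the relation $\Sq^lQ_j=Q_j\Sq^l+Q_{j+1}\Sq^{l-2^{j+1}}$ for $l=|Q_ju|$. Since $H^*(K)$ is a polynomial algebra, $u_1=Q_ju$. Now in $H^*(D)$, we have $w^2=0$ and $w=\tr(e\times1\times1)$, where $e$ generates $H^1(S^1)$. So for any $u\in H^k(Z)$,
\[
  Q_{j+1}P(u)=\tr(1\times Q_{j+1}u\times u+e\times Q_ju\times Q_ju).
\]
This takes the value $\langle Q_ju,a\rangle=\langle u,Q_ja\rangle$ on $\hat a$, which proves \eqref{in D}.
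\end{proof}

\begin{proposition}\label{Bockstein}
Let $X$ satisfy the hypotheses of Theorem \ref{torus}, with $\Omega X_{(2)}$ homotopy commutative, and let $2n$ be the largest even degree in which $QH^*(X)$ is non-zero. Then $\Sq^1a=0$ for every primitive $a\in H_{2n-1}(\Omega X)$.
\end{proposition}

\begin{proof}
By Proposition \ref{primitives} (2), there is no non-zero primitive of degree $4n-1$. So Lemma \ref{Nishida} gives $(Q_ja)^2=\lambda(Q_{j+1}a)$ for all $j$. Each $Q_ja$ is a primitive of even degree, and hence by Proposition \ref{primitives} (3), $Q_{j+1}a=0$ implies $Q_ja=0$. Since $Q_ja=0$ for large $j$, downward induction gives $Q_0a=0$.
\end{proof}


\section{Secondary operation}\label{secondary}

In this section, we prove Theorems \ref{torus} and \ref{main}. Let $X$ be a simply-connected 2-local space of finite type such that $Z=\Omega X$ is homotopy commutative, and let $\epsilon\colon\Sigma Z\to X$ be the evaluation map. The Whitehead product $[\epsilon,\epsilon]$ is adjoint to the commutator of $Z$. So there is a map
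\[
  \mu\colon\Sigma Z\times\Sigma Z\to X
\]
which is $\epsilon$ on both axes. Let $\rho\colon\Sigma Z\times\Sigma Z\to\Sigma^2(Z\wedge Z)$ be the pinch map, and define $\phi\colon\widetilde H^*(X)\to\widetilde H^{*-2}(Z\wedge Z)$ by
\[
  \mu^*u=\epsilon^*u\times1+1\times\epsilon^*u+\rho^*\Sigma^2\phi(u).
\]
Then $\phi$ commutes with Steenrod operations. For $a,b\in\widetilde H_*(Z)$, put $a*b=\mu_*(\Sigma a\times\Sigma b)$, so that $\langle u,a*b\rangle=\langle\phi(u),a\otimes b\rangle$. Since the reduced diagonal of $\Sigma Z$ is null homotopic, for $u,v$ of positive degree we have
\begin{equation}\label{product}
  \langle uv,a*b\rangle=\langle\sigma u,a\rangle\langle\sigma v,b\rangle+\langle\sigma v,a\rangle\langle\sigma u,b\rangle.
\end{equation}
For $a,b$ of odd degree, the definition of $a*b$ and \eqref{product} are also valid with coefficients in $\Z/4$. Note that if $a$ and $b$ are primitive, then $a\otimes b$ annihilates the decomposables of $H^*(Z\wedge Z)$.

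\begin{lemma}\label{criterion}
Let $n\ge2$ be even. Suppose that $x\in H^{2n}(X)$ and a primitive $a\in H_{2n-1}(Z)$ satisfy the following conditions:
\begin{enumerate}
  \item $x$ lifts to $H^{2n}(X;\Z_{(2)})$ and $\Sq^{2n-1}x=0$;
  \item $\langle\sigma x,a\rangle=1$;
  \item $\Sq^1a=0$ and $\Sq^2a=0$.
\end{enumerate}
Then $a*a\ne0$.
\end{lemma}

\begin{proof}
Let $E$ be the homotopy fiber of $\Sq^{2n-1}\colon K(\Z_{(2)},2n)\to K(\Z/2,4n-1)$. It is an infinite loop space, with fundamental class $\iota\in H^{2n}(E)$. As $n$ is even, there is an Adem relation
\[
  \Sq^2\Sq^{2n-1}=\Sq^{2n+1}+\Sq^{2n}\Sq^1.
\]
It gives a map from $BE$ to the homotopy fiber $F$ of the cup square on $K(\Z/2,2n+1)$, which is $\Sq^2$ on the fibers. It is standard that $H^{4n}(\Omega F)$ contains a class which restricts to the fundamental class of $K(\Z/2,4n)$ and has reduced coproduct $\iota\otimes\iota$; it is represented by $[\iota_{2n+1}|\iota_{2n+1}]$ in the bar construction (see \cite{Z}). Its pullback $c\in H^{4n}(E)$ restricts to $\Sq^2\iota_{4n-2}$ on $K(\Z/2,4n-2)$ and has reduced coproduct $\iota\otimes\iota$.

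By instability, $\Omega^2E\simeq K(\Z_{(2)},2n-2)\times K(\Z/2,4n-4)$ as spaces. So there is a stable operation $\omega$ such that
\begin{equation}\label{looped c}
  \sigma^2c\equiv\omega(\iota_{2n-2})+\Sq^2\iota_{4n-4}\quad\text{modulo decomposables.}
\end{equation}

By the condition (1), there is $f\colon X\to E$ with $f^*\iota=x$. In the abelian group $[\Sigma Z\times\Sigma Z,E]$, we can write
\[
  f\mu=f\epsilon\,\pr_1+f\epsilon\,\pr_2+g\rho
\]
for some $g\colon\Sigma^2(Z\wedge Z)\to E$. The adjoint $\bar g\colon Z\wedge Z\to\Omega^2E$ satisfies $\bar g^*\iota_{2n-2}=\phi(x)$. Classes in the image of $\rho^*$ have trivial products with all classes of positive degree. So the coproduct of $c$ yields
\[
  \langle f^*c,a*a\rangle=\langle\sigma x,a\rangle^2+\langle\bar g^*\sigma^2c,a\otimes a\rangle.
\]
By the condition (3), $\Sq^2(a\otimes a)=0$. Then by \eqref{looped c}, the last term is
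\[
  \langle\omega\phi(x),a\otimes a\rangle=\langle\omega(x),a*a\rangle.
\]
Thus $\langle f^*c+\omega(x),a*a\rangle=1$ by the condition (2).
\end{proof}

From here to the end of the proof of Theorem \ref{torus}, let $X$ be the 2-localization of a complex as in that theorem, and let $A=H^*(X)$ be presented as in Proposition \ref{primitives}. We assume for a contradiction that the largest degree $2n$ of the even generators $x_i$ is at least 4. Then $A^{4n}$ is decomposable, so \eqref{product} gives
\begin{equation}\label{square zero}
  a*a=0\quad\text{for all }a\in H_{2n-1}(Z).
\end{equation}
Let $J\subset A$ be the ideal generated by the elements of odd degree and the products of three elements of positive degree. Since the odd Steenrod squares vanish on $A$, the ideal $J$ is closed under Steenrod operations. An element of $J$ of even degree is a sum of triple products and products of two classes of odd degree. By \eqref{product}, such products annihilate $a*b$ whenever $|a|$ and $|b|$ are odd, with coefficients in $\F_2$ or $\Z/4$.

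\begin{lemma}\label{not in J}
If $x\in A^{2n}$ is indecomposable, then $x^2\notin J$.
\end{lemma}

\begin{proof}
By Proposition \ref{primitives} (2), there is a primitive $a$ with $\langle\sigma x,a\rangle=1$. By Proposition \ref{Bockstein}, it lifts to $\tilde a\in H_{2n-1}(Z;\Z/4)$. Suppose $x^2\in J$. Since $X$ has no 2-torsion, this relation lifts to
\[
  \tilde x^2=\tilde u+2\tilde v\quad\text{in }H^{4n}(X;\Z/4),
\]
where $\tilde u$ is a sum of triple products and products of two classes of odd degree. We evaluate it on $\tilde a*\tilde a$. The left side gives $2\langle\sigma\tilde x,\tilde a\rangle^2=2$. The class $\tilde u$ gives $0$, and so does $2\tilde v$ by \eqref{square zero}. This is a contradiction.
\end{proof}

\begin{lemma}\label{in J}
If $m$ is odd and $4m-2>2n$, then $x^2\in J$ for all $x\in A^{2m}$.
\end{lemma}

\begin{proof}
The class $z=\Sq^{2m-2}x$ has degree $4m-2>2n$, so it is decomposable. As no $x_i^2$ has this degree, we have $z\equiv\sum_{i<j}c_{ij}x_ix_j$ modulo $J$. By Proposition \ref{primitives} (2), there are primitives $a_i$ with $\langle\sigma x_j,a_i\rangle=\delta_{ij}$. Since $|\phi(x)|=2m-2$, we get
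\[
  c_{ij}=\langle z,a_i*a_j\rangle=\langle\Sq^{2m-2}\phi(x),a_i\otimes a_j\rangle=\langle\phi(x)^2,a_i\otimes a_j\rangle=0.
\]
So $z\in J$. Since $m$ is odd and $\Sq^1x=0$, the Adem relation gives $x^2=\Sq^2z\in J$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{torus}]
Take an indecomposable $x\in A^{2n}$ and a primitive $a$ with $\langle\sigma x,a\rangle=1$. If $n$ is odd, then Lemma \ref{in J} for $m=n$ contradicts Lemma \ref{not in J}. So $n$ is even.

We claim that $\Sq^2u$ is decomposable for every $u\in A^{2n-2}$. For $n=2$, it equals $u^2$. For $n\ge4$, Lemma \ref{in J} with $m=n-1$ gives $u^2\in J$. Then $(\Sq^2u)^2=\Sq^4(u^2)\in J$, and the claim follows from Lemma \ref{not in J}. Hence $\langle\sigma u,\Sq^2a\rangle=0$ for all $u$. As $\Sq^2a$ is primitive, Proposition \ref{primitives} (2) shows $\Sq^2a=0$. We also have $\Sq^1a=0$ by Proposition \ref{Bockstein}, and the condition (1) of Lemma \ref{criterion} holds because $X$ has no 2-torsion. Thus $a*a\ne0$, contrary to \eqref{square zero}.

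Therefore all $x_i$ have degree 2, and $A$ has the stated form. Its Poincar\'e polynomial is
\[
  \prod_{i=1}^s(1+t^{|y_i|})\prod_{j=1}^r\frac{1-t^{|f_j|}}{1-t^2},
\]
which vanishes at $t=-1$ unless $s=0$. This proves the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The ``if'' part is due to Ganea \cite{G}. Suppose that $\Omega X$ is homotopy commutative. By Theorem \ref{torus}, $H^*(X;\Z_{(2)})=\Z_{(2)}[t]/(t^{m+1})$ for some $m\ge0$, where $|t|=2$. If $m\ge1$, then by the Gysin sequence, the 2-connected cover of $X_{(2)}$ is $S^{2m+1}_{(2)}$. Its Whitehead square must vanish, so $m=1$ or $3$ by Adams \cite{A}. The Whitehead square of $S^2$ has infinite order, and so $m=0$ or $3$.

Let $p$ be an odd prime. By Lemma \ref{elliptic}, $H^*(X;\F_p)$ satisfies Poincar\'e duality in some dimension $d$. It vanishes in degree $d+1$, and also in degree $d-1$ because $X$ is simply-connected. So $H_d(X;\Z_{(p)})\cong\Z_{(p)}$. It follows that $d=2m$ and that $X$ satisfies Poincar\'e duality over $\Z_{(p)}$. In particular, $X$ is contractible if $m=0$.

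Let $m=3$, and localize at $p$. Then $H_4(X;\Z_{(p)})\cong H^2(X;\Z_{(p)})\cong\Z_{(p)}$. Consider Whitehead's exact sequence
\[
  H_4(X;\Z_{(p)})\to H_4(K(\pi_2(X),2);\Z_{(p)})\to\pi_3(X).
\]
Since $p$ is odd, the middle term is the symmetric square of $\pi_2(X)$, and the second map is given by Whitehead products. So the first map is surjective. Hence $\pi_2(X)$ is cyclic, that is, $\pi_2(X)\cong\Z_{(p)}$, and the first map is an isomorphism. By duality, $H_*(X;\Z_{(p)})$ is then torsion free, and its cohomology ring is $\Z_{(p)}[t]/(t^4)$.

We conclude that $H^*(X;\Z)=\Z[t]/(t^4)$. The map $t\colon X\to\C P^\infty$ therefore compresses to a homotopy equivalence $X\to\C P^3$.
\end{proof}


\section{Mixing homotopy types}\label{mixing}

In this section, we prove Theorem \ref{exotic} by Zabrodsky's method of mixing \cite{Z}. Let $T$ be a torus of rank 3. We say that a fibration over $BT$, or over a localization of $BT$, is \emph{trivial on 2-spheres} if its pullback along every map from $S^2$ is fiber homotopy trivial. The following criterion is a form of Ganea's argument for $\C P^3$ (cf.\ \cite{HKTT}).

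\begin{lemma}\label{commutative}
Let $Y\xrightarrow{j}X\to BT$ be a fibration which is trivial on 2-spheres. If $Y$ is a 3-connected H-space, then $\Omega X$ is homotopy commutative.
\end{lemma}

\begin{proof}
Let $e_1,e_2,e_3\colon S^1\to\Omega X$ be a basis of $\pi_1(\Omega X)$. The product of $e_1,e_2,e_3$ and $\Omega j$ is a homotopy equivalence $T\times\Omega Y\to\Omega X$. So it suffices to show that the Samelson products of these four maps vanish. We have $\langle e_i,e_k\rangle=0$ since $\pi_3(X)=0$, and $\langle\Omega j,\Omega j\rangle=0$ since $Y$ is an H-space. A trivialization over $S^2$ gives a map $S^2\times Y\to X$ whose restrictions to the axes are the adjoint of $e_i$ and $j$. Thus $\langle e_i,\Omega j\rangle=0$.
\end{proof}

The next lemma allows us to move characteristic classes by highly divisible amounts.

\begin{lemma}\label{perturb}
Let $R$ be $\Z[1/2]$ or the ring $\hat\Z_2$ of 2-adic integers, and let $L$ be a finite product of spaces $K(R,d)$ with $d\ge4$. Let $h\colon B\to L$ be a map from a simply-connected space whose homotopy fiber has finitely many non-trivial homotopy groups, all of them finite. Then for any map $g\colon K\to B$ from a CW complex of finite type, there are an integer $M\ge1$ and an extension $G\colon K\times L\to B$ of $g$ such that
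\[
  hG\simeq hg\,\pr_1+M\,\pr_2.
\]
\end{lemma}

\begin{proof}
Factor $h$ into finitely many principal fibrations with fibers of the form $K(\Z/p,i)$. Starting with $M=1$, we lift $hg\,\pr_1+M\,\pr_2$ stage by stage, relative to $K$. Each obstruction lies in
\[
  H^*(K\times L,K;\F_p)=H^*(K;\F_p)\otimes\widetilde H^*(L;\F_p).
\]
Multiplication by $p$ on $L$ induces zero on $\widetilde H^*(L;\F_p)$. So precomposing with $1\times p$, which replaces $M$ by $pM$, kills the obstruction.
\end{proof}

For $z\colon K\to L$, put $g_z=G\circ(1,z)$, so that $hg_z=hg+Mz$. We may always replace $G$ by $G\circ(1\times p)$ and $M$ by $pM$, and we call this \emph{refining at $p$}. After one such refinement, $g_z^*=g^*$ in mod $p$ cohomology for all $z$.

Let $\overline{B}$ denote the 100th Postnikov section of a space $B$. Let $q_1,q_2,q_3$ be the elementary symmetric polynomials in $t_1^2,t_2^2,t_3^2$, where $|t_i|=2$. For elements $\alpha,\beta$ of a commutative ring $R$, put
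\[
  A_R(\alpha,\beta)=R[t_1,t_2,t_3]/(q_2-\alpha q_1^2,\ q_3-\beta q_1^3,\ q_1^7).
\]

\begin{proposition}\label{at two}
There is a non-empty open set $U\subset\hat\Q_2\times\hat\Q_2$ such that for each rational point $(\alpha,\beta)\in U$, there is a fibration $Y'\to X'\to BT_{(2)}$ of 2-local spaces of finite type with the following properties:
\begin{enumerate}
  \item $H^*(X';\Q)\cong A_\Q(\alpha,\beta)$;
  \item $H^*(X')$ is concentrated in even degrees at most $42$, and has an indecomposable element of degree $14$;
  \item $Y'$ is a 6-connected H-space, and the fibration is trivial on 2-spheres.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $B=BDI(4)$ be the 2-complete space of Dwyer and Wilkerson \cite{DW}. It satisfies
\[
  H^*(B)=\F_2[c_8,c_{12},c_{14},c_{15}],\qquad H^*(B;\hat\Z_2)\otimes\Q=\hat\Q_2[h_8,h_{12},h_{28}],
\]
where subscripts are degrees and $h_i\in H^*(B;\hat\Z_2)$. Its maximal torus is a composite $g\colon BT\to BSpin(7)\to B$, and the cohomology of $BT$ is a finite module over that of $B$, both mod 2 and over $\hat\Q_2$. The $h_i$ define a map
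\[
  h\colon B\to L=K(\hat\Z_2,8)\times K(\hat\Z_2,12)\times K(\hat\Z_2,28)
\]
whose homotopy fiber has finite homotopy groups. We apply Lemma \ref{perturb} to $BT\to\overline B\to L$ and refine at 2.

The classes $k_i=g^*h_i$ lie in $H^*(BSpin(7);\hat\Q_2)=\hat\Q_2[q_1,q_2,q_3]$, and their only common zero is the origin. Testing the points $(q_1,q_2,q_3)=(0,1,0)$ and $(0,0,1)$, we see by degree reasons that $k_8$ involves $q_2$ and $k_{12}$ involves $q_3$. Hence
\begin{equation}\label{normal form}
  k_8=a(q_2-\alpha q_1^2),\qquad k_{12}=b(q_3-\beta q_1^3)+cq_1(q_2-\alpha q_1^2)
\end{equation}
with $ab\ne0$ and $k_{28}(1,\alpha,\beta)\ne0$, for some point $(\alpha,\beta)=(\alpha_0,\beta_0)$. Conversely, any triple of this form generates the ideal defining $A_{\hat\Q_2}(\alpha,\beta)$.

Let $U$ be a small neighborhood of $(\alpha_0,\beta_0)$, and let $(\alpha,\beta)\in U$ be rational. Replace $a,b,c$ and the coefficients of $k_{28}$ by nearby rational numbers. This gives a rational triple $k'$ of the form \eqref{normal form}, such that $k'=hg+Mz$ for some $z\colon BT\to L$. Thus $g_z\colon BT\to\overline B$ agrees with $g$ in mod 2 cohomology and satisfies $hg_z=k'$.

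Let $L'$ be defined as $L$ with $\Z_{(2)}$ in place of $\hat\Z_2$, and let $B'$ be the homotopy pullback of $B\to L\leftarrow L'$. Then $B'$ is 2-local of finite type, $B'\to B$ is a mod 2 equivalence, and $B'\to L'$ is a rational equivalence. Since $k'$ has coefficients in $\hat\Z_2\cap\Q=\Z_{(2)}$, the map $g_z$ lifts to a map $BT_{(2)}\to\overline{B'}$. Let $W$ be its homotopy fiber. Then $H^*(W;\Q)=A_\Q(\alpha,\beta)$, which has top degree 42.

We have $g^*c_{15}=0$ by parity, so $g^*c_8,g^*c_{12},g^*c_{14}$ is a regular sequence in $H^*(BT)$. In total degrees at most 90, the $E_2$-term of the Eilenberg--Moore spectral sequence for $W\to BT_{(2)}\to\overline{B'}$ is therefore
\[
  H^*(BT)/(g^*c_8,g^*c_{12},g^*c_{14})\otimes\Lambda(\sigma c_{15}).
\]
This lies in even total degrees at most $28+14=42$, so it survives. Let $X'$ be the 42-skeleton in a minimal 2-local cell structure of $W$. Then $X'\to W$ is at least 80-connected, and (1) holds. The image of $H^*(BT)$ is all of $H^*(X')$ below degree 14 and has codimension one in degree 14, which gives (2).

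Let $Y'$ be the homotopy fiber of $X'\to BT_{(2)}$. Both $Y'$ and $\Omega B'$ have mod 2 homology vanishing above degree 45, and both have an 80-connected map to $\Omega\overline{B'}$. So $Y'\simeq\Omega B'$, which is a 6-connected H-space. The principal fibration $W\to BT_{(2)}$ is trivial on 2-spheres because $B'$ is 7-connected. A trivialization gives a map $S^2\times Y'\to W$ over $BT_{(2)}$, which compresses into $X'$ for dimensional reasons. This proves (3).
\end{proof}

\begin{proposition}\label{at odd}
Let $R=\Z[1/2]$. There is an integer $M\ge1$ such that for all $\alpha,\beta\in MR$, there is a fibration $Y''\to X''\to BT[1/2]$ of $R$-local spaces of finite type with the following properties:
\begin{enumerate}
  \item $H^*(X'';R)\cong A_R(\alpha,\beta)$, and this is a free $R$-module;
  \item $Y''_{(p)}\simeq(S^7\times S^{11}\times S^{27})_{(p)}$ for every odd prime $p$;
  \item the fibration is trivial on 2-spheres.
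\end{enumerate}
\end{proposition}

\begin{proof}
We localize all spaces away from 2, and put $S=S^7\times S^{11}\times S^{27}$. Now regard $T$ as a maximal torus of $Sp(3)$, so that $H^*(BSp(3);R)=R[q_1,q_2,q_3]$. The $q_i$ define a map
\[
  h\colon\overline{BSp(3)}\to L=K(R,4)\times K(R,8)\times K(R,12).
\]
Let $K=\mathbb{H}P^6$, and let $g$ be the standard map $K\to BSp(1)\to BSp(3)$. Then $hg=(u,0,0)$ for a generator $u\in H^4(K;R)$. Take $G$ and $M$ as in Lemma \ref{perturb}; they will be refined below, independently of $\alpha$ and $\beta$.

For $z=(0,\alpha u^2/M,\beta u^3/M)$, we have $hg_z=(u,\alpha u^2,\beta u^3)$. As $\dim K=24$, we may regard $g_z$ as a map into $BSp(3)$. Let $X''$ be the homotopy pullback of $g_z$ and $BT\to BSp(3)$. Then (1) follows from the Leray--Hirsch theorem, and (3) holds because $BSp(3)$ is 3-connected. The space $Y''$ is the homotopy fiber of $g_z$, and the Serre spectral sequence of $Sp(3)\to Y''\to K$ gives
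\[
  H^*(Y'';R)=\Lambda(y_7,y_{11},y_{27}).
\]
For $p\ge23$, the maps from $Y''$ and $S$ to $K(R,7)\times K(R,11)\times K(R,27)$ given by the generators are isomorphisms in mod $p$ cohomology through degree 50. Since $\dim S=45$, this proves (2) for these primes.

For the other primes, we compare $Y''$ with the homotopy fiber of $g$, which is $Y_0=Sp(3)\times_{Sp(1)}S^{27}$. We first show $Y_0\simeq S$. The linear $S^7$-bundle $Sp(3)/Sp(1)\to S^{11}$ is classified by an element of $\pi_{10}(SO(8))$. The odd part of this group is that of $\pi_{10}(S^7)$, namely $\Z/3$, and it is detected by $\mathcal{P}^1$ in the total space. Since $\mathcal{P}^1$ vanishes on $H^7(Sp(3);\F_3)$, we get $Sp(3)/Sp(1)\simeq S^7\times S^{11}$. Next, $Y_0$ is a linear $S^{27}$-bundle over this space, and $\pi_i(BSO(28))\otimes R=0$ for $i=7,11,18$. Thus $Y_0\simeq S$.

Let $F$ be the homotopy fiber of $G$. The fiber of $F\to L$ agrees with $Y_0$ in dimensions at most 90, and refining at $p$ pulls this fibration back along $p\colon L\to L$. The induced map of mod $p$ Serre spectral sequences is zero in positive base degree. So if the classes of $H^*(Y_0;\F_p)$ survive to $E_r$, then they survive to $E_{r+1}$ after a refinement. After finitely many refinements, the natural map $i\colon Y_0\to F$ is therefore surjective in mod $p$ cohomology for all odd $p<23$.

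The map $i$ covers $(\pi,0)\colon Y_0\to K\times L$, where $\pi$ is the projection. Since $Y_0$ has no cohomology in degrees $4,8,12$, we have $(\pi,0)\simeq(1,z)\circ\pi$. The pullback of $F\to K\times L$ along $(1,z)$ agrees with $Y''$ in dimensions at most 90. Hence $i$ factors through a map $Y_0\to Y''$, which must be surjective in mod $p$ cohomology for odd $p<23$. Both cohomologies have dimension 8, so this map is a $p$-local equivalence. This completes the proof of (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{exotic}]
Let $U$ and $M$ be as in Propositions \ref{at two} and \ref{at odd}. Since $M\Z[1/2]$ is dense in $\hat\Q_2$, we can choose $\alpha,\beta\in M\Z[1/2]$ with $(\alpha,\beta)\in U$. The spaces $X'$ and $X''$ have the same rational cohomology $A_\Q(\alpha,\beta)$, which is the quotient of $\Q[t_1,t_2,t_3]$ by a regular sequence of degrees $8,12,28$. So both have the Koszul complex of this sequence as their minimal Sullivan model.

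Let $X$ be the homotopy pullback of $X'$ and $X''$ over their common rationalization. Then $X$ is simply-connected, $X_{(2)}\simeq X'$ and $X[1/2]\simeq X''$. Its integral homology is free, is concentrated in even degrees, has top degree 42, and has rank $4\cdot6\cdot14=336$. So we may take $X$ to be a finite complex with only even cells, and it satisfies (2) and (3).

Let $Y\to X\to BT$ be the 2-connected cover. Then $Y$ is homotopy equivalent to a 6-connected finite complex, and $Y_{(p)}$ is an H-space for every prime $p$. Its rationalization is that of $S^7\times S^{11}\times S^{27}$, which has a unique multiplication because $H^i(Y\wedge Y;\Q)=0$ for $i=7,11,27$. So the local multiplications agree rationally, and $Y$ is an H-space by the fracture theorem for maps from finite complexes \cite{HMR}.

Finally, the pullback of $X\to BT$ to a 2-sphere is classified by an element of $\pi_1(\mathrm{map}(Y,Y),1)$. The $p$-localization of this abelian group is $\pi_1(\mathrm{map}(Y_{(p)},Y_{(p)}),1)$ by \cite{HMR}, and the element vanishes there for every $p$ by Propositions \ref{at two} and \ref{at odd}. Hence $X\to BT$ is trivial on 2-spheres, and (1) follows from Lemma \ref{commutative}.
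\end{proof}


\begin{thebibliography}{99}

\bibitem{A} J.F. Adams, On the non-existence of elements of Hopf invariant one, Ann. of Math. \textbf{72} (1960), 20--104.

\bibitem{Av} L.L. Avramov, Infinite free resolutions, in: Six Lectures on Commutative Algebra, Progr. Math. \textbf{166}, Birkh\"auser, 1998, 1--118.

\bibitem{B} W. Browder, Homotopy commutative H-spaces, Ann. of Math. \textbf{75} (1962), 283--311.

\bibitem{DW} W.G. Dwyer and C.W. Wilkerson, A new finite loop space at the prime two, J. Amer. Math. Soc. \textbf{6} (1993), 37--64.

\bibitem{FHLT} Y. F\'elix, S. Halperin, J.-M. Lemaire, and J.-C. Thomas, Mod $p$ loop space homology, Invent. Math. \textbf{95} (1989), 247--262.

\bibitem{FHT1} Y. F\'elix, S. Halperin, and J.-C. Thomas, Elliptic Hopf algebras, J. London Math. Soc. \textbf{43} (1991), 545--555.

\bibitem{FHT2} Y. F\'elix, S. Halperin, and J.-C. Thomas, Elliptic spaces, Bull. Amer. Math. Soc. \textbf{25} (1991), 69--73; Elliptic spaces II, Enseign. Math. \textbf{39} (1993), 25--32.

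\bibitem{G} T. Ganea, On the loop spaces of projective spaces, J. Math. Mech. \textbf{16} (1967), 853--858.

\bibitem{Gu} T.H. Gulliksen, On the deviations of a local ring, Math. Scand. \textbf{47} (1980), 5--20.

\bibitem{HKTT} S. Hasui, D. Kishimoto, Y. Tong, and M. Tsutaya, Homotopy commutativity in quasitoric manifolds, arXiv:2404.01510.

\bibitem{HMR} P. Hilton, G. Mislin, and J. Roitberg, Localization of Nilpotent Groups and Spaces, North-Holland, 1975.

\bibitem{H} J.R. Hubbuck, On homotopy commutative H-spaces, Topology \textbf{8} (1969), 119--126.

\bibitem{I} K. Ishitoya, Squaring operations in the Hermitian symmetric spaces, J. Math. Kyoto Univ. \textbf{32} (1992), 235--244.

\bibitem{IKM} N. Iwase, A. Kono, and M. Mimura, Generalized Whitehead spaces with few cells, Publ. Res. Inst. Math. Sci. \textbf{28} (1992), 615--652.

\bibitem{KMMT} D. Kishimoto, Y. Minowa, T. Miyauchi, and Y. Tong, Homotopy commutativity in symmetric spaces, arXiv:2309.12661.

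\bibitem{KTT} D. Kishimoto, M. Takeda, and Y. Tong, Homotopy commutativity in Hermitian symmetric spaces, Glasg. Math. J. \textbf{64} (2022), 746--752.

\bibitem{L} J.P. Lin, A cohomological proof of the torus theorem, Math. Z. \textbf{190} (1985), 469--476.

\bibitem{MM} J.W. Milnor and J.C. Moore, On the structure of Hopf algebras, Ann. of Math. \textbf{81} (1965), 211--264.

\bibitem{MT} M. Mimura and H. Toda, Topology of Lie Groups, I and II, Transl. Math. Monogr. \textbf{91}, Amer. Math. Soc., 1991.

\bibitem{Sj} G. Sj\"odin, A set of generators for $\Ext_R(k,k)$, Math. Scand. \textbf{38} (1976), 199--210.

\bibitem{Sm} L. Smith, Lectures on the Eilenberg--Moore Spectral Sequence, Lecture Notes in Math. \textbf{134}, Springer, 1970.

\bibitem{T} J. Tate, Homology of Noetherian rings and local rings, Illinois J. Math. \textbf{1} (1957), 14--27.

\bibitem{TW} H. Toda and T. Watanabe, The integral cohomology ring of $F_4/T$ and $E_6/T$, J. Math. Kyoto Univ. \textbf{14} (1974), 257--286.

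\bibitem{W} T. Watanabe, The integral cohomology ring of the symmetric space EVII, J. Math. Kyoto Univ. \textbf{15} (1975), 363--385.

\bibitem{Wu} U. W\"urgler, Commutative ring-spectra of characteristic 2, Comment. Math. Helv. \textbf{61} (1986), 33--45.

\bibitem{Z} A. Zabrodsky, Hopf Spaces, North-Holland Math. Stud. \textbf{22}, North-Holland, 1976.

\end{thebibliography}

\end{document}
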